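\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{construction}[subsection]{Construction}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\SJ}{\bS^{\cJ}}
\newcommand{\bld}[1]{\mathbf{#1}}
\newcommand{\sm}{\wedge}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\Bcy}{B^{\mathrm{cy}}}
\newcommand{\Brep}{B^{\mathrm{rep}}}
\newcommand{\GLJ}{\mathrm{GL}_1^{\cJ}}
\DeclareMathOperator{\THH}{THH}

\begin{document}

\title[A short proof of the log THH localization sequence]{A short proof of the localization sequence for logarithmic topological Hochschild homology}
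\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the localization sequence of Rognes, Sagave and Schlichtkrull for the logarithmic topological Hochschild homology of a repetitive pre-log ring spectrum, including its module structure, circle action and naturality. The sequence is read off from a two-term bimodule resolution of a strongly graded ring spectrum.
\end{abstract}
\maketitle

\section{Introduction}

Quillen's localization sequence ties the algebraic $K$-theory of a discrete valuation ring to that of its fraction field and its residue field. Blumberg and Mandell~\cite{BM08} established a similar homotopy cofiber sequence
\[ K(ku)\to K(KU)\to \Sigma K(\bZ) \]
for topological $K$-theory. To obtain such sequences for topological Hochschild homology ($\THH$), one has to modify the middle term. Hesselholt--Madsen~\cite{HM03} and Blumberg--Mandell~\cite{BM20} do so by means of Waldhausen categories. Rognes, Sagave and Schlichtkrull~\cite{RSS15}, building on~\cite{Rog09}, use logarithmic structures instead. Here we give a simpler proof of their main theorem.

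\subsection{Localization in logarithmic \texorpdfstring{$\THH$}{THH}}
A pre-log ring spectrum $(A,M)$ consists of a commutative symmetric ring spectrum $A$, a commutative $\cJ$-space monoid $M$, and a map to $A$ from the spherical monoid ring $\SJ[M]$. The monoid $M$ is $\bZ$-graded. It is repetitive if it is equivalent to the non-negative part of its group completion and is not concentrated in degree zero. Its least positive degree is then called its period. We recall these notions, the log $\THH$ of $(A,M)$, and the quotient $A/(M_{>0})$ in Sections~\ref{sec:background} and~\ref{sec:bar}.

\begin{theorem}[{\cite[Theorem 1.4]{RSS15}}]\label{thm:main}
Every pre-log ring spectrum $(A,M)$ with $M$ repetitive gives rise to a natural homotopy cofiber sequence
\[ \THH(A)\xrightarrow{\rho}\THH(A,M)\xrightarrow{\partial}\Sigma\THH(A/(M_{>0})) \]
of $\THH(A)$-modules with circle action.
\end{theorem}

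As in~\cite{RSS15}, a cofibrant replacement of $(A,M)$ is understood. Like the original one, our identification of the third term depends on the period and is natural for maps that preserve it. Remark~\ref{rem:period} determines the effect of all other maps. For completeness we also derive the main application, which includes $ko\to KO$ and $ku\to KU$.

\begin{theorem}[{\cite[Theorem 1.5]{RSS15}}]\label{thm:periodic}
If $j\colon e\to E$ is the connective cover of a $d$-periodic commutative symmetric ring spectrum, and $e[0,d\rangle$ is the $(d-1)$-th Postnikov section of $e$, then there is a natural homotopy cofiber sequence
\[ \THH(e)\to\THH(e,j_*\GLJ(E))\to\Sigma\THH(e[0,d\rangle) \]
of $\THH(e)$-modules with circle action.
\end{theorem}

\subsection{Earlier approaches}
The proof in~\cite{RSS15} reduces by base change to the case $A=\SJ[M]$, and we keep this formal step. The substance of that proof is in \cite[\S7]{RSS15}. It starts from the known homotopy types of the cyclic bar constructions $\Bcy(\bN_0)$ and $\Bcy(\bZ)$, and transfers them to $M$ with the Bousfield--Friedlander theorem. This is done once in positive degrees, and once more in degree zero after decomposing a cyclic model of the circle. It relies on the theory of flat $\cJ$-spaces, and the passage to spectra relies on a cell induction for commutative $\cJ$-space monoids.

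A variant is outlined in \cite[Remark~3.4]{RSS18}. It also uses the Bousfield--Friedlander theorem, and it does not identify the cyclic structure of the cofiber. More recently, Rognes, Sagave and Schlichtkrull~\cite{RSS26} constructed cyclotomic localization sequences for $\mathbb{E}_k$-rings with pre-log structures indexed by discrete free commutative monoids, and Lundemo~\cite{Lun25} compared these with the sequences in $K$-theory. Their hypotheses differ from those of Theorem~\ref{thm:main}. As Lundemo notes, the example of $ko$ is available only in the original model. We do not consider cyclotomic structures.

\subsection{A resolution by vertices and edges}
Our argument takes place in spectra. Its core uses only that $R=\SJ[M^{\gp}]$ is \emph{strongly graded}, in the sense that $R_i\sm^{L}_{R_0}R_j\simeq R_{i+j}$. We thicken each $R_n$ by the real line, and inside this we thicken the summand $R_n$ of $R_{\geq0}$ by the interval $[0,n]$. The vertices and the edges then form bimodules induced from $R_0$. A single change-of-rings lemma shows that $\THH(R_{\geq0})$ and $\THH(R)_{\geq0}$ receive the same contributions from them, with one exception: the interval $[0,0]$ has no edge. The missing contribution is $\Sigma\THH(R_0)$.

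This requires neither the Bousfield--Friedlander theorem, nor flat $\cJ$-spaces, nor any knowledge of $\Bcy(\bN_0)$ or $\Bcy(\bZ)$. The cell induction for commutative $\cJ$-space monoids is replaced by one use of the lifting axiom. No result of~\cite{RSS15} or its sequels is assumed.

The ingredients have well-known antecedents. The description of log $\THH$ by truncating a graded $\THH$ is implicit in~\cite{RSS15} and explicit in~\cite{ABM22,RSS26}. The resolution is a spectral form of the one that computes the Hochschild homology of a tensor algebra, cf.~\cite[\S3.1]{Lod98}. The change-of-rings lemma is the Dennis--Waldhausen argument, cf.~\cite[\S6]{BM12}. In weight zero our construction is a mapping torus. It is related to the homology of strongly graded algebras and crossed products~\cite{Lor92,GJ93}, to the covers of graded rings in~\cite{Mat26}, and to the twisted Bass--Heller--Swan theorems~\cite{LS13,KK24}. Our contribution is the observation that one strict resolution handles all weights together and retains the cyclic and module structures where they are needed.

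\subsection{Notation and conventions}
We use symmetric spectra of simplicial sets~\cite{HSS00}. An \emph{equivalence} of spectra is a stable equivalence, and $\pi_*$ denotes the homotopy groups of a fibrant replacement. Simplicial objects are realized by the diagonal, which commutes with colimits and smash products. All our $\THH(A)$-modules with circle action, and the maps between them, come from cyclic modules over $[q]\mapsto A^{\sm(q+1)}$. The circle acts on their geometric realizations. Following~\cite{RSS15}, a \emph{homotopy cofiber sequence} $X\xrightarrow{f}Y\to Z$ of such modules is a chain of equivalences of such modules between the mapping cone $C(f)$ and $Z$.

\subsection{Organization}
Sections~\ref{sec:background} and~\ref{sec:bar} collect the definitions and the foundational facts that we use. In Section~\ref{sec:localization} we deduce both theorems from Proposition~\ref{prop:graded} on strongly graded ring spectra, which is proved in Section~\ref{sec:proof}. An appendix supplies the required invariance property of $\SJ$.

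\section{Background on symmetric spectra and \texorpdfstring{$\cJ$}{J}-spaces}\label{sec:background}

In this section we list the foundational results on which the proof depends.

\subsection{Symmetric spectra}\label{subsec:spectra}
Wedges, mapping cones and realizations of simplicial objects preserve equivalences. If $f\colon X\to Y$ is levelwise injective, then $C(f)\to Y/X$ is an equivalence. Commutative symmetric ring spectra carry the positive stable model structure, which is simplicial~\cite{MMSS01}.

We call a module $X$ over a symmetric ring spectrum $E$ \emph{flat} if $X\sm_E-$ preserves equivalences. Without further qualification, flat means flat over $\bS$. Retracts and smash products of flat spectra are flat, and an equivalence between flat spectra induces equivalences of all smash powers.

If $E\to F$ is a cofibration of commutative symmetric ring spectra, then $F$ is a flat $E$-module. Indeed, by~\cite[\S4]{Shi04} it is a retract of an $E$-module built from cells $E\sm(K\to K')$, with $K\to K'$ an $\bS$-cofibration of $\bS$-cofibrant spectra. By~\cite[\S5.3]{HSS00}, the spectra $K$ and $K'$ are flat and $K\sm Y\to K'\sm Y$ is levelwise injective for every $Y$, so the gluing lemma applies to each cell. In particular, cofibrant commutative symmetric ring spectra are flat.

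\subsection{\texorpdfstring{$\cJ$}{J}-spaces}
We follow~\cite[\S4]{SS12}. The objects of $\cJ$ are the pairs $(\bld a,\bld b)$, where $\bld a=\{1,\dots,a\}$, $\bld b=\{1,\dots,b\}$ and $a,b\geq0$. A morphism $(\alpha,\beta,\gamma)\colon(\bld a,\bld b)\to(\bld a',\bld b')$ is given by injections $\alpha\colon\bld a\to\bld a'$ and $\beta\colon\bld b\to\bld b'$ and a bijection $\gamma\colon\bld a'\setminus\alpha(\bld a)\to\bld b'\setminus\beta(\bld b)$. Concatenation makes $\cJ$ symmetric monoidal. A \emph{$\cJ$-space} is a functor from $\cJ$ to simplicial sets, and a \emph{commutative $\cJ$-space monoid} is a commutative monoid for the convolution product $\boxtimes$.

A map is a \emph{$\cJ$-equivalence} if it induces a weak equivalence on homotopy colimits $(-)_{h\cJ}$. This holds for \emph{positive level equivalences}, that is, maps that are weak equivalences at all $(\bld a,\bld b)$ with $a>0$. Commutative $\cJ$-space monoids have a model structure with the $\cJ$-equivalences as weak equivalences. Its acyclic fibrations are the maps that are acyclic Kan fibrations at all $(\bld a,\bld b)$ with $a>0$ \cite[Proposition~4.10]{SS12}.

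The functor $\SJ$ from $\cJ$-spaces to symmetric spectra is given in level $a$ by
\begin{equation}\label{eq:SJ}
X\longmapsto\bigvee_{b\geq0}X(\bld a,\bld b)_+\sm_{\Sigma_b}S^b.
\end{equation}
It is strong symmetric monoidal, has a right adjoint $\Omega^{\cJ}$ with $\Omega^{\cJ}(E)(\bld a,\bld b)=\Omega^bE_a$, and is left Quillen on commutative monoids \cite[Proposition~4.23]{SS12}. It sends the $\cJ$-space represented by $(\bld a,\bld b)$ to the free symmetric spectrum $F_aS^b$, a flat model of the $(b-a)$-sphere. Morphisms of $\cJ$ induce equivalences between these spheres.

The \emph{degree} $b-a$ is preserved by the morphisms of $\cJ$. Hence a $\cJ$-space $X$ is the disjoint union of its parts $X_{\{n\}}$ of degree $n\in\bZ$, and degrees add under $\boxtimes$. We write $X_{\geq0}$ for the union of the parts of non-negative degree.

A commutative $\cJ$-space monoid $M$ is \emph{grouplike} if the homotopy commutative simplicial monoid $M_{h\cJ}$ is. By~\cite[Theorem~1.6]{Sag16} there is a functorial cofibration $M\to M^{\gp}$ with grouplike target that induces a weak equivalence on classifying spaces $B((-)_{h\cJ})$.

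\section{Bar constructions and logarithmic \texorpdfstring{$\THH$}{THH}}\label{sec:bar}

We now define the terms in Theorem~\ref{thm:main}. For a symmetric ring spectrum $Q$, let $B(X,Q,Y)$ be the two-sided bar construction, the realization of $[q]\mapsto X\sm Q^{\sm q}\sm Y$. For a $Q$-bimodule $X$, let $\Bcy(Q,X)$ be the cyclic bar construction, the realization of $[q]\mapsto X\sm Q^{\sm q}$. Its last face map moves the last factor to the front and lets it act on $X$ from the left.

If $Q$ is flat, then $\Bcy(Q,-)$ preserves equivalences, and we put $\THH(Q)=\Bcy(Q,Q)$. This is the realization of a cyclic object and preserves equivalences between flat ring spectra. For commutative $Q$ it is the tensor $Q\otimes S^1$, so it also preserves cofibrations of commutative ring spectra.

In the same way, a commutative $\cJ$-space monoid $M$ has a cyclic bar construction $\Bcy_\bullet(M)$, which multiplication augments over $M$. We have $\SJ[\Bcy(M)]\cong\THH(\SJ[M])$ for cofibrant $M$. The following two definitions are those of~\cite{RSS15}.

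\begin{definition}\label{def:logTHH}
Factor $M\to M^{\gp}$ functorially as an acyclic cofibration $M\to M'$ followed by a fibration $M'\to M^{\gp}$. The \emph{replete bar construction} $\Brep(M)$ is the realization of the cyclic object
\[ \Brep_\bullet(M)=M'\times_{M^{\gp}}\Bcy_\bullet(M^{\gp}). \]
It receives a canonical map $\rho\colon\Bcy(M)\to\Brep(M)$. A pre-log ring spectrum $(A,M)$ is \emph{cofibrant} if $M$ is cofibrant and $\SJ[M]\to A$ is a cofibration. In that case
\[ \THH(A,M)=\THH(A)\sm_{\SJ[\Bcy(M)]}\SJ[\Brep(M)]. \]
\end{definition}

\begin{definition}
The monoid $M$ is \emph{repetitive} if $M\neq M_{\{0\}}$ and group completion induces a $\cJ$-equivalence $M\to(M^{\gp})_{\geq0}$. The degrees in which $M^{\gp}$ is nonempty then form a subgroup $d\bZ$ with $d>0$, and $d$ is the \emph{period}. For cofibrant $(A,M)$ we set
\[ A/(M_{>0})=A\sm_{\SJ[M]}\SJ[M_{\{0\}}], \]
using the ring map $\SJ[M]\to\SJ[M_{\{0\}}]$ that collapses the summands of positive degree.
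\end{definition}

\section{Localization sequences from strongly graded ring spectra}\label{sec:localization}

In this section we reduce the two theorems to a statement that does not mention $\cJ$-spaces.

A \emph{graded} symmetric ring spectrum is one with a decomposition $R=\bigvee_{n\in\bZ}R_n$ such that the unit lands in $R_0$ and the multiplication takes $R_i\sm R_j$ to $R_{i+j}$. We call $n$ the \emph{weight}. Subscripts on graded spectra always refer to weights. Bar constructions on graded objects are graded by total weight, and a weight-preserving map is an equivalence if and only if it is one in each weight.

\begin{definition}
A graded symmetric ring spectrum $R$ is \emph{strongly graded} if it is flat and the multiplication $B(R_i,R_0,R_j)\to R_{i+j}$ is an equivalence for all $i,j\in\bZ$.
\end{definition}

The retracts $R_n$ and $R_{\geq0}$ are then flat as well. Collapsing the positive weights gives a ring map $R_{\geq0}\to R_0$.

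\begin{proposition}\label{prop:graded}
Let $R$ be a strongly graded commutative symmetric ring spectrum. Then the inclusion $R_{\geq0}\to R$ induces a homotopy cofiber sequence
\[ \THH(R_{\geq0})\xrightarrow{\iota}\THH(R)_{\geq0}\longrightarrow\Sigma\THH(R_0) \]
of $\THH(R_{\geq0})$-modules with circle action, natural in $R$.
\end{proposition}

We prove this in Section~\ref{sec:proof}. To apply it, let $M$ be cofibrant and repetitive of period $d$, and put
\[ G=M^{\gp},\qquad D=\SJ[M],\qquad R=\SJ[G]. \]
All three are cofibrant. We grade $D$ and $R$ by assigning weight $n$ to the part of degree $dn$.

\begin{lemma}\label{lem:strong}
The ring spectrum $R$ is strongly graded.
\end{lemma}

\begin{proof}
It is flat because it is cofibrant. A vertex $x\in G(\bld a,\bld b)$ determines a map $F_aS^b\to R$, and so a class $[x]\in\pi_{b-a}(R)$. Up to sign, this class depends only on the component of $x$ in $G_{h\cJ}$, and $[xy]=\pm[x][y]$. Since $G$ is grouplike, $[x]$ is a unit. If $x$ has weight $j$, it follows that right multiplication by $x$ gives equivalences
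\begin{equation}\label{eq:mult}
R_i\sm F_aS^b\xrightarrow{\simeq}R_{i+j}\qquad(i\in\bZ).
\end{equation}
Such an $x$ exists for every $j$. Now consider
\[ B(R_i,R_0,R_0\sm F_aS^b)\longrightarrow B(R_i,R_0,R_j)\longrightarrow R_{i+j}. \]
The first map is an equivalence by flatness and the case $i=0$ of~\eqref{eq:mult}. The composite is an equivalence by~\eqref{eq:mult}, since $B(R_i,R_0,R_0)\to R_i$ is one. Hence so is the second map.
\end{proof}

\begin{lemma}\label{lem:compare}
The map $D\to R_{\geq0}$ is an equivalence, and so are the vertical maps in the natural square
\[
\xymatrix@-.6pc{
\THH(D)\ar[r]^-{\rho}\ar[d]&\SJ[\Brep(M)]\ar[d]\\
\THH(R_{\geq0})\ar[r]^-{\iota}&\THH(R)_{\geq0}
}
\]
of commutative ring spectra with circle action.
\end{lemma}

\begin{proof}
The monoid $M'$ of Definition~\ref{def:logTHH} is $\cJ$-equivalent to $M$, so it is empty in negative degrees. Thus $M'\to G_{\geq0}$ is a base change of the fibration $M'\to G$, and it is acyclic because $M$ is repetitive. It follows that this map and its base changes $\Brep_q(M)\to\Bcy_q(G)_{\geq0}$ are positive level equivalences. They are maps over $G$, so $\SJ$ takes them to equivalences by Lemma~\ref{lem:invariance}. This settles the right-hand vertical map. Since $\SJ$ is left Quillen, it also shows that $D\to\SJ[M']\to R_{\geq0}$ is an equivalence. As $D$ and $R_{\geq0}$ are flat, the left-hand vertical map is an equivalence too.
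\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(A,M)$ be cofibrant. The two lemmas and Proposition~\ref{prop:graded} give a chain of equivalences
\[ C\bigl(\THH(D)\to\SJ[\Brep(M)]\bigr)\xrightarrow{\simeq}C(\iota)\simeq\Sigma\THH(R_0)\xleftarrow{\simeq}\Sigma\THH(D_0) \]
of $\THH(D)$-modules with circle action. We apply $\THH(A)\sm_{\THH(D)}-$. This functor preserves mapping cones and suspensions. It also preserves equivalences, by~\ref{subsec:spectra}, since $\THH(D)\to\THH(A)$ is a cofibration.

The left end of the chain becomes the mapping cone of $\rho\colon\THH(A)\to\THH(A,M)$. The right end becomes $\Sigma\THH(A\sm_DD_0)$, because smash powers preserve pushouts of commutative ring spectra. Here $A\sm_DD_0=A/(M_{>0})$ is cofibrant, since $D_0$ is a retract of $D$ as a commutative ring spectrum and $D\to A$ is a cofibration. Every map in the chain is functorial in pairs $(A,M)$ of the given period.
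\end{proof}

\subsection{Periodic ring spectra}
A commutative symmetric ring spectrum $E\not\simeq *$ is \emph{$d$-periodic} if the degrees of the homogeneous units of $\pi_*(E)$ form the group $d\bZ$, with $d>0$. We take $E$ and its connective cover $e$ to be positive fibrant. The components of $\Omega^{\cJ}(E)$ that represent units form a grouplike commutative $\cJ$-space monoid $\GLJ(E)$ \cite[\S4]{SS12}, and $j_*\GLJ(E)$ denotes its preimage in $\Omega^{\cJ}(e)$.

\begin{proof}[Proof of Theorem~\ref{thm:periodic}]
Put $N=\GLJ(E)$, and let $(A,M)$ be a cofibrant replacement of $(e,j_*N)$. The map $\pi_n(e)\to\pi_n(E)$ is bijective for $n\geq0$ and hits no unit for $n<0$, so $M\to N_{\geq0}$ is a $\cJ$-equivalence. Every component of $N_{h\cJ}$ can be translated into non-negative degree by an element of $\pi_0(M_{h\cJ})$. Hence $H_*(N_{h\cJ})$ is the localization of $H_*(M_{h\cJ})$ at $\pi_0(M_{h\cJ})$. By the group completion theorem~\cite{MS76}, this localization is $H_*(\Omega BM_{h\cJ})$. Therefore $M^{\gp}\to N^{\gp}\leftarrow N$ are $\cJ$-equivalences, and $M$ is repetitive of period $d$.

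Choose a vertex $x\in M(\bld a,\bld b)$ of degree $d$. By~\eqref{eq:mult} and Lemma~\ref{lem:compare}, the $D$-module $D_0$ is equivalent to the mapping cone of $x\colon D\sm F_aS^b\to D$. Since $A$ is flat over $D$, the quotient $A/(M_{>0})$ is the cone of multiplication by $x$ on $A\simeq e$. As $x$ represents a unit of $\pi_*(E)$, this multiplication maps $\pi_*(e)$ isomorphically onto $\pi_{\geq d}(e)$. So $A\to A/(M_{>0})$ is a $(d-1)$-th Postnikov section, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{The proof of Proposition~\ref{prop:graded}}\label{sec:proof}

This section uses nothing beyond~\ref{subsec:spectra} and the definition of the bar constructions. We begin with the change-of-rings lemma.

\begin{lemma}\label{lem:change}
Let $k\to Q$ be a map of flat symmetric ring spectra, $V$ a $Q$-bimodule, and $U\to V$ a map of $(k,Q)$-bimodules. If the induced map $B(Q,k,U)\to V$ is an equivalence, then so is $\Bcy(k,U)\to\Bcy(Q,V)$.
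\end{lemma}

\begin{proof}
The cyclic permutations $Q\sm k^{\sm p}\sm U\sm Q^{\sm q}\cong U\sm Q^{\sm q}\sm Q\sm k^{\sm p}$ form an isomorphism of bisimplicial spectra. Together with the case $Q=k$, it gives the middle square in the commutative diagram
\[
\xymatrix@R=1.3pc@C=1.1pc{
\Bcy(k,U)\ar[d]&\Bcy(k,B(k,k,U))\ar[l]\ar[r]^-{\cong}\ar[d]&\Bcy(k,B(U,k,k))\ar[r]\ar[d]&\Bcy(k,U)\ar@{=}[d]\\
\Bcy(Q,V)&\Bcy(Q,B(Q,k,U))\ar[l]\ar[r]^-{\cong}&\Bcy(k,B(U,Q,Q))\ar[r]&\Bcy(k,U).
}
\]
The four outer horizontal maps are induced by equivalences of bimodules: the lower left one by hypothesis, and the other three by the extra degeneracy of the bar construction. By flatness they are equivalences, and hence so is the left-hand vertical map.
\end{proof}

Now let $R$ be as in Proposition~\ref{prop:graded}, and write $k=R_0$ and $P=R_{\geq0}$. We describe maps of smash products in element notation, with $|r|$ the weight of $r$.

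\begin{construction}
For a based simplicial set $K$ with a $\bZ$-action, written additively, we make $K\sm R$ an $R$-bimodule by
\[ a\cdot(u,r)\cdot b=(u+|a|,\,arb), \]
and give $K\sm R_n$ the weight $n$. Let $L$ be the simplicial line, with vertex set $\bZ$ and edges $[u,u+1]$, on which $\bZ$ acts by translation. Put
\[ V=\bZ_+\sm R\ \subset\ W=L_+\sm R. \]
Labelling each edge by its initial vertex identifies the bimodule $W/V$ with $\Sigma V$. Inside $W$ and $V$ we have the $P$-bimodules
\[ W'=\bigvee_{n\geq0}[0,n]_+\sm R_n\qquad\text{and}\qquad V^{\epsilon}=\bigvee_{0\leq u\leq n-\epsilon}\{u\}_+\sm R_n\quad(\epsilon=0,1). \]
Thus $V^0$ consists of the vertices of the intervals, and $W'/V^0=\Sigma V^1$. Applying the cyclic bar construction gives a weight-preserving commutative diagram
\begin{equation}\label{eq:ladder}
\vcenter{\xymatrix@-.6pc{
\Bcy(P,V^0)\ar[r]\ar[d]&\Bcy(P,W')\ar[r]\ar[d]&\Sigma\Bcy(P,V^1)\ar[d]\\
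\Bcy(R,V)\ar[r]&\Bcy(R,W)\ar[r]&\Sigma\Bcy(R,V)
}}
\end{equation}
in which each row is a levelwise injection followed by its quotient map. Since $L$ and the intervals $[0,n]$ are contractible, the projections $W\to R$ and $W'\to P$ are equivalences of bimodules. They identify the middle vertical map, up to equivalence, with $\THH(P)\to\THH(R)$.
\end{construction}

\begin{lemma}\label{lem:key}
For $\epsilon=0,1$, the map $\Bcy(P,V^\epsilon)\to\Bcy(R,V)$ is an equivalence in all weights $n\geq\epsilon$.
\end{lemma}

\begin{proof}
The summands with $u=0$ form a $(k,R)$-bimodule $R\subset V$ and a $(k,P)$-bimodule $R_{\geq\epsilon}\subset V^\epsilon$. The induced maps $B(R,k,R)\to V$ and $B(P,k,R_{\geq\epsilon})\to V^\epsilon$ are wedges of the equivalences
\[ B(R_i,k,R_j)\longrightarrow\{i\}_+\sm R_{i+j}, \]
indexed by all $(i,j)$ in the first case, and by $i\geq0$ and $j\geq\epsilon$ in the second. By Lemma~\ref{lem:change}, the map in the statement is therefore equivalent to $\Bcy(k,R_{\geq\epsilon})\to\Bcy(k,R)$. This is the inclusion of the summands of weight at least $\epsilon$.
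\end{proof}

It remains to account for the circle action in weight zero. Put $T(K)=\Bcy(R,K\sm R)_0$, so that $T(S^0)=\THH(R)_0$.

\begin{lemma}\label{lem:cyclic}
The spectrum $T(K)$ is a $\THH(k)$-module with circle action, naturally in $K$ and $R$. For $K=S^0$ this is the usual structure on $\THH(R)_0$.
\end{lemma}

\begin{proof}
The $q$-simplices of $T(K)$ are $K\sm(R^{\sm(q+1)})_0$. The simplicial operators act on $(u;r_0,\dots,r_q)$ as in $\THH(R)$ and fix $u$, except that $d_q$ translates $u$ by $|r_q|$. Define
\[ t(u;r_0,\dots,r_q)=(u+|r_q|;\,r_q,r_0,\dots,r_{q-1}). \]
The cyclic identities need only be checked on the coordinate $u$. Both sides of $d_qt=td_{q-1}$ translate it by $|r_{q-1}|+|r_q|$. Both sides of each of
\[ d_0t=d_q,\quad d_it=td_{i-1}\ \ (0<i<q),\quad s_0t=t^2s_q,\quad s_it=ts_{i-1}\ \ (0<i\leq q) \]
translate it by $|r_q|$. Finally, $t^{q+1}$ translates it by the total weight, which is zero.

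Let $k^{\sm(q+1)}$ act factorwise on $(r_0,\dots,r_q)$. This changes no weights, and $R$ is commutative, so the action is compatible with all the operators.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graded}]
In positive weights the outer vertical maps in~\eqref{eq:ladder} are equivalences by Lemma~\ref{lem:key}, and hence so is $\iota$. Projection to weight zero therefore gives an equivalence $C(\iota)\to C(\iota_0)$, where $\iota_0\colon\THH(k)\to T(S^0)$ is the weight zero part of $\iota$. This is a map of $\THH(P)$-modules with circle action, where $\THH(P)$ acts on the target through the collapse $P\to k$.

The map $\iota_0$ factors through maps of $\THH(k)$-modules with circle action as
\[ \THH(k)\xrightarrow{\ \sigma\ }T(\bZ_+)\longrightarrow T(L_+)\xrightarrow{\ \simeq\ }T(S^0), \]
where $\sigma$ is the inclusion at $u=0$. Now $\sigma$ is the weight zero part of the left-hand vertical map in~\eqref{eq:ladder}, so it is an equivalence by Lemma~\ref{lem:key}. Moreover, the isomorphism $L_+/\bZ_+\cong\Sigma\bZ_+$ of based $\bZ$-spaces induces an isomorphism $T(L_+)/T(\bZ_+)\cong\Sigma T(\bZ_+)$ of $\THH(k)$-modules with circle action. We obtain the chain of equivalences
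\[ C(\iota)\longrightarrow C(\iota_0)\longleftarrow C\bigl(\THH(k)\to T(L_+)\bigr)\longrightarrow\Sigma T(\bZ_+)\xleftarrow{\ \Sigma\sigma\ }\Sigma\THH(k) \]
of $\THH(P)$-modules with circle action. No choices were made, so it is natural in $R$.
\end{proof}

\begin{remark}\label{rem:period}
A map from a repetitive monoid of period $md$ to one of period $d$ induces a map $f\colon R\to\tilde R$ that multiplies weights by $m$. After geometric realization, $f$ and the map $u\mapsto mu$ of the real line induce a map of pairs $(T(L_+),T(\bZ_+))\to(\tilde T(L_+),\tilde T(\bZ_+))$. Each edge is stretched over $m$ consecutive edges. So the induced map of third terms in Proposition~\ref{prop:graded} is homotopic to the suspension of
\[ (1+\tau+\dots+\tau^{m-1})\circ\THH(f_0), \]
where $\tau$ is the self-equivalence of $\THH(\tilde R_0)\simeq\tilde T(\bZ_+)$ given by translation by $1$. This reflects the identity $d\log x^m=m\,d\log x$. The corresponding formula for Theorem~\ref{thm:main} follows by base change.
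\end{remark}

\appendix
\section{Positive level invariance of \texorpdfstring{$\SJ$}{SJ}}

The following lemma was used in the proof of Lemma~\ref{lem:compare}. Its reduction to a freeness statement is taken from the appendix of~\cite{RSS15}, where freeness is proved by cell induction. We obtain freeness by mapping to an explicit monoid.

\begin{lemma}\label{lem:invariance}
Let $X\to Y$ be a positive level equivalence of $\cJ$-spaces, and suppose that $Y$ admits a map to a cofibrant commutative $\cJ$-space monoid $G$. Then $\SJ[X]\to\SJ[Y]$ is an equivalence.
\end{lemma}

\begin{proof}
Let $O(\bld a,\bld b)$ be the set of functions $f\colon\bld b\to\bld a$ equipped with a total order on each fiber. A morphism $(\alpha,\beta,\gamma)$ of $\cJ$ sends $f$ to the function given by $\alpha f\beta^{-1}$ on the image of $\beta$ and by $\gamma^{-1}$ on its complement. The old fibers keep their orders, and the new ones are singletons. Disjoint union of functions makes $O$ a levelwise discrete commutative $\cJ$-space monoid. The set $O(\bld a,\bld b)$ is nonempty for $a>0$. The group $\Sigma_b$ acts freely on it, since a permutation preserving each fiber and its order is the identity.

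Let $EO$ be the commutative $\cJ$-space monoid whose value at $(\bld a,\bld b)$ is the simplicial set $[q]\mapsto O(\bld a,\bld b)^{q+1}$. For $a>0$ this is a contractible Kan complex. So $EO\to *$ is an acyclic fibration, and the cofibrant object $G$ admits a map to $EO$.

Consequently $X(\bld a,\bld b)$ and $Y(\bld a,\bld b)$ map equivariantly to a free $\Sigma_b$-space, and are themselves $\Sigma_b$-free. The orbits in~\eqref{eq:SJ} are thus homotopy orbits. It follows that $\SJ[X]\to\SJ[Y]$ is a weak equivalence in every positive level, and hence a stable equivalence.
\end{proof}

\end{document}
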